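\documentclass{ws-ijmpd}
\usepackage[compress]{cite}

\newcommand{\Mpl}{M_{\textrm{Pl}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ke}{k_{\rm end}}
\newcommand{\He}{H_{\rm end}}
\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\nn}{\nonumber}
\def\ep{\epsilon}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}

\begin{document}

\title{A model-independent floor on the dark radiation of quintessential inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quintessential inflation a kinetic phase follows the end of inflation, and the gravitons created at the transition may upset nucleosynthesis. Their energy has so far been estimated with an abrupt cutoff or computed model by model. We prove a lower bound that does not depend on the shape of the transition. Let $\ke$ be the largest value of $aH$. In linear perturbation theory with vacuum initial conditions, the gravitons always carry $a^4\rho\geq(\pi^2/108)\,\ke^4$, and this constant is optimal over all cosmological histories. If one canonical field drives the expansion, its own quanta raise the total to at least $(73\pi^2/384)\,\ke^4\simeq1.88\,\ke^4$, whatever the potential. Together with $\dN<0.107$, this requires a radiation density of at least $50\He^4$ at the end of quintessential inflation. It also gives $\ln(\ke/k_*)<60.7$ for the pivot scale $0.05\,{\rm Mpc}^{-1}$. The gravitons alone give $\ln(\ke/k_*)<61.5$ for any post-inflationary history.
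\end{abstract}

\tableofcontents

\section{Introduction}

The hot big bang accounts for the light elements and for the microwave background, but it has to be completed by accelerated expansion at both ends. Inflation supplies its initial perturbations, and dark energy governs its present stage. Quintessential inflation assigns both tasks to one scalar field \cite{Spokoiny,PV}. The field must survive until today, so it cannot decay at the end of inflation. It runs down a steep potential instead, and its kinetic energy dominates until radiation from some other source takes over.

Any massless quanta created at the end of inflation gain on the background during this kinetic phase. Relic gravitational waves therefore acquire a blue spectrum and may become too abundant \cite{Ford,Giovannini98,SSS}. Hossain, Myrzakulov, Sami and Saridakis \cite{HMSS} singled this out as the generic test of the scenario. Their particular model has a tensor-to-scalar ratio $r>8/\mathcal N$ for $\mathcal N$ e-foldings, which is now excluded by $r<0.036$ \cite{BK}. Their general conclusion remains relevant. It is that reheating must be efficient enough to satisfy
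\begin{equation}
\label{old}
\left(\frac{\rho_{\rm r}}{\rho_\phi}\right)_{\rm end}\gtrsim 10^2\,\frac{64}{3\pi}\,h_{\rm GW}^2,
\qquad h^2_{\rm GW}=\frac{H_{\rm in}^2}{8\pi\Mpl^2},
\end{equation}
where $H_{\rm in}$ is the Hubble parameter of inflation, treated as a constant.

Condition (\ref{old}) is an estimate. It joins de Sitter space abruptly to kination and extends the long-wavelength spectrum up to a cutoff. The energy, however, resides in the modes near that cutoff, where neither step is valid. Later work has refined the estimate \cite{FT1}, explained the ultraviolet tail of smooth transitions \cite{Pi,Hoory}, and integrated the mode equation numerically for chosen backgrounds \cite{Chun,Jing,Park}. The coefficient is found to depend on the transition. The quanta of the inflaton itself are also dark radiation \cite{PV,KLSY}. Er\"oncel {\it et al.} \cite{Eroncel} showed that they can be more restrictive than the gravitons. Their limit requires either a model of inflation or an extrapolation of the curvature spectrum from the CMB to the last modes that leave the horizon.

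These results leave open whether a suitably shaped potential could make the production small. The closest exact result we know is that of Ageeva and Stepanov \cite{AS}. They used the trace identities of scattering theory \cite{ZF} to bound the number of gravitons created when a universe contracts and re-expands between two identical static regions. Their bound depends on the depth of the contraction, so it does not constrain inflation. See Ref.~\cite{SF} for the related inverse problem.

Here we show that the production cannot be made small. Let $\ke=a_{\rm end}\He$ be the maximum of $aH$, which marks the end of inflation. We prove that the energy densities of gravitons and inflaton quanta obey
\begin{equation}
\label{main}
a^4\rho_{\rm g}\geq\frac{\pi^2}{108}\,\ke^4,
\qquad
a^4(\rho_{\rm g}+\rho_{\delta\phi})\geq\frac{73\pi^2}{384}\,\ke^4 .
\end{equation}
Both statements assume an initial vacuum and the mild falloff conditions of subsection~\ref{setup}. The first holds for any matter content, and its constant is optimal. The second holds for a monotonically rolling canonical field with any potential $V\geq0$. No slow-roll, sudden or Born approximation enters either of them.

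Section~\ref{tools} derives the bound for a general mode equation. Section~\ref{qi} applies it to quintessential inflation and draws the consequences for reheating, the number of e-foldings and the blue spectrum. A limiting argument and the proof of optimality are given in the appendices. A reader interested mainly in the cosmology may accept Eq.~(\ref{master}) and pass to section~\ref{qi}. We work in Einstein gravity on a spatially flat background, with $\hbar=c=k_{\rm B}=1$ and $8\pi G=\Mpl^{-2}$. A prime denotes $\d/\d\tau$, where $\tau$ is conformal time. We write $\cH=aH$ and $\ep=-\dot H/H^2$, so that $\cH'=(1-\ep)\cH^2$.

\section{Tools for bounding particle production}
\label{tools}

We first relate two integrals of the spectrum to the background. We then find the least energy compatible with either of them.

\subsection{Mode equation and energy density}
\label{setup}

Each graviton polarization, and the scalar perturbation of a canonical field, obeys \cite{MFB}
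\begin{equation}
\label{mode}
v''+(k^2-U)\,v=0,\qquad U=q'+q^2 .
\end{equation}
We call the real function $q$ the pump. For tensors and scalars it is, respectively,
\begin{equation}
\label{pumps}
q_{\rm T}=\cH,\qquad q_{\rm S}=\frac{z'}{z},\quad z=a\Mpl\sqrt{2\ep}.
\end{equation}
We say that a pump is {\it admissible} if it is absolutely continuous on the whole $\tau$ axis and both $q^2$ and $|q'|$ are integrable. Then $q$ is bounded, $q\to0$ at both ends, and $U$ is integrable. Inflation in the past, and kination or radiation in the future, give $q=O(|\tau|^{-1})$ and $q'=O(\tau^{-2})$, which is enough.

The vacuum mode is proportional to the solution with
\begin{equation}
v\simeq\e^{-ik\tau}\quad(\tau\to-\infty),\qquad
v\simeq\alpha_k\e^{-ik\tau}+\beta_k\e^{ik\tau}\quad(\tau\to+\infty).
\end{equation}
The occupation number is $n_k=|\beta_k|^2=|\alpha_k|^2-1$, an even function of $k$. Well inside the horizon, each degree of freedom has energy density
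\begin{equation}
\label{rho}
\rho=\frac{E}{2\pi^2a^4},\qquad E=\int_0^\infty k^3n_k\,\d k .
\end{equation}

\subsection{First-order form}
\label{first}

For the moment let $q$ be bounded, piecewise continuous and zero outside a finite interval. \ref{limit} extends the results to all admissible pumps. Consider the Zakharov--Shabat system \cite{ZS}
\begin{equation}
\label{zs}
f'=-ikf+qg,\qquad g'=ikg+qf .
\end{equation}
Let $(f_-,g_-)$ be the solution equal to $(\e^{-ik\tau},0)$ at early times. At late times it equals $(\alpha_k\e^{-ik\tau},\beta_k\e^{ik\tau})$. If $q$ is also admissible, differentiation shows that $v=f+g$ solves Eq.~(\ref{mode}), so these are the coefficients defined above.

For complex $k$, Eq.~(\ref{zs}) gives
\begin{equation}
\left(|f|^2-|g|^2\right)'=2\,{\rm Im}\,k\,\left(|f|^2+|g|^2\right).
\end{equation}
Hence $|g_-|<|f_-|$ whenever ${\rm Im}\,k\geq0$. The ratio $s_-=g_-/f_-$ is therefore analytic on the closed upper half plane, where it satisfies
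\begin{equation}
\label{riccati}
|s_-|<1,\qquad s_-'=2iks_-+q\,(1-s_-^2).
\end{equation}
For $k=i\kappa$ with $\kappa>0$, the ratio is real and
\begin{equation}
\label{volterra}
2\kappa s_-(\tau)=\int_0^\infty 2\kappa\,\e^{-2\kappa t}\,q(\tau-t)\left[1-s_-^2(\tau-t)\right]\d t .
\end{equation}
This shows first that $|2\kappa s_-|\leq\sup|q|$. It then shows that
\begin{equation}
\label{large}
2\kappa\,s_-(\tau;i\kappa)\to q(\tau)\qquad(\kappa\to\infty)
\end{equation}
wherever $q$ is continuous.

Similarly, let $(f_+,g_+)$ be the solution equal to $(0,\e^{ik\tau})$ at late times, and set $s_+=-f_+/g_+$. It obeys Eq.~(\ref{riccati}) with the direction of time reversed, so it has the same properties, including (\ref{large}).

We shall use Poisson's formula twice. If $F$ is analytic in the upper half plane, continuous up to the real axis, and has bounded real part, then
\begin{equation}
\label{poisson}
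\kappa\,{\rm Re}\,F(i\kappa)=\frac1\pi\int_{-\infty}^\infty\frac{\kappa^2}{k^2+\kappa^2}\,{\rm Re}\,F(k)\,\d k .
\end{equation}

\subsection{The spectrum and the peak of the pump}
\label{peak}

The idea here is to recover the value of $q$ at one instant from the two half-line problems. It follows the trace formulae for Schr\"odinger operators of Gesztesy, Holden and Simon \cite{GHS,GS}, whose integrands are controlled by the reflection coefficient. We need a version for (\ref{zs}) in which nothing is lost.

Fix a time $\tau_0$ at which $q$ is continuous, and evaluate $s_\pm$ there. For real $k$ the combination $f_-\bar f_+-g_-\bar g_+$ is conserved, and at late times it equals $-\beta_k$. Thus
\begin{equation}
\label{glue}
\beta_k=f_-\bar g_+\,(s_-+\bar s_+),\qquad
|f_-|^2=\frac{1}{1-|s_-|^2},\qquad |g_+|^2=\frac{1}{1-|s_+|^2}.
\end{equation}
The arctangent maps the unit disc analytically onto a vertical strip, so we may write
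\begin{equation}
s_\pm=\tan w_\pm,\qquad w_\pm=x_\pm+iy_\pm,\qquad |x_\pm|<\pi/4 .
\end{equation}
Put $X=x_-+x_+$. Since $1-|\tan w|^2=\cos2x/|\cos w|^2$, Eq.~(\ref{glue}) becomes
\begin{equation}
n_k=\frac{|\sin(w_-+\bar w_+)|^2}{\cos2x_-\cos2x_+}
=\frac{\sin^2X+\sinh^2(y_--y_+)}{\cos^2X-\sin^2(x_--x_+)}\geq\tan^2X .
\end{equation}
It follows that $|X|\leq\arctan|\beta_k|$.

Now apply (\ref{poisson}) to $F=w_-+w_+$, which is real on the imaginary axis:
\begin{equation}
\label{prepeak}
\kappa\,|F(i\kappa)|\leq\frac2\pi\int_0^\infty\frac{\kappa^2}{k^2+\kappa^2}\arctan|\beta_k|\,\d k .
\end{equation}
By (\ref{large}), $\kappa F(i\kappa)\to q(\tau_0)$ as $\kappa\to\infty$. Since $\tau_0$ was arbitrary, we arrive at
\begin{equation}
\label{arctan}
\int_0^\infty\arctan|\beta_k|\,\d k\;\geq\;\frac\pi2\,\sup_\tau|q(\tau)| .
\end{equation}
This inequality will fix the optimal constant for gravitons.

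\subsection{The spectrum and the integrated pump}
\label{sum}

The first of Eqs.~(\ref{zs}) gives $\alpha_k=\exp\int qs_-\,\d\tau$. The function $F=\int qs_-\,\d\tau$ is bounded and analytic, and on the real axis ${\rm Re}\,F=\frac12\ln(1+n_k)$. By (\ref{large}) and dominated convergence, $\kappa F(i\kappa)\to\frac12\int q^2\d\tau$. Monotone convergence in (\ref{poisson}) then yields
\begin{equation}
\label{trace}
\int_0^\infty\ln(1+n_k)\,\d k=\frac\pi2\int_{-\infty}^\infty q^2\,\d\tau .
\end{equation}
This is the first Zakharov--Faddeev identity \cite{ZF}, which appears for asymptotically static universes in Ref.~\cite{AS}.

For inflation we also need a version that leaves out the longest waves. Let $I$ be a finite time interval. For real $k$ the transfer matrix of (\ref{zs}) is a product of three factors, describing the evolution before, during and after $I$. Each has norm $|\alpha|+|\beta|\leq2|\alpha|$ in terms of its own coefficients. The middle one also has norm at most $\exp\int_I|q|\,\d\tau$. Therefore
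\begin{equation}
\ln(1+n_k)\leq 2\ln4+2\int_I|q|\,\d\tau+\ln(1+n_k^{\rm before})+\ln(1+n_k^{\rm after}).
\end{equation}
We integrate this over $0<k<k_1$, bound the last two terms by their own sum rules, and subtract the result from (\ref{trace}). For every $k_1>0$ this gives
\begin{equation}
\label{local}
\int_{k_1}^\infty\ln(1+n_k)\,\d k\geq\frac\pi2\int_Iq^2\,\d\tau-2k_1\left(\ln4+\int_I|q|\,\d\tau\right).
\end{equation}

As a check, consider the sudden passage from de Sitter space to radiation. There $q=\ke/(1+\ke|\tau|)$ and $|\beta_k|=\ke^2/2k^2$. Both sides of (\ref{trace}) equal $\pi\ke$, and both sides of (\ref{arctan}) equal $\pi\ke/2$.

\subsection{The least energy of a spectrum}
\label{least}

Fix $\mu>0$. For each $k$, the function $k^3b^2-2\mu^3\arctan b$ is convex on $b\geq0$. Its minimum lies at the root $b_\mu(k)$ of
\begin{equation}
\label{cubic}
b\,(1+b^2)=\mu^3/k^3 .
\end{equation}
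The inverse function is $k(b)=\mu\,b^{-1/3}(1+b^2)^{-1/3}$. We need only the integral
\begin{equation}
\int_0^\infty\frac{\d b}{b^{1/3}(1+b^2)^{4/3}}=\frac32\left[\frac{b^{2/3}}{(1+b^2)^{1/3}}\right]_0^\infty=\frac32 .
\end{equation}
Exchanging the order of integration, we find
\begin{eqnarray}
\int_0^\infty\arctan b_\mu\,\d k&=&\int_0^\infty\frac{k(b)}{1+b^2}\,\d b=\frac32\,\mu,\nn\\
\int_0^\infty k^3b_\mu^2\,\d k&=&\frac12\int_0^\infty b\,k(b)^4\,\d b=\frac34\,\mu^4 .
\label{moments}
\end{eqnarray}
Comparing $|\beta_k|$ with $b_\mu(k)$ at each $k$ and integrating gives
\begin{equation}
\label{E1}
E\geq2\mu^3\int_0^\infty\arctan|\beta_k|\,\d k-\frac94\,\mu^4 .
\end{equation}

In the same way, $k^3n-\mu^3\ln(1+n)$ is least on $n\geq0$ at $n=\max(\mu^3/k^3-1,0)$. This spectrum has $\int k^3n\,\d k=3\mu^4/4$ and $\int\ln(1+n)\,\d k=3\mu$. Hence
\begin{equation}
\label{E2}
E\geq\mu^3\int_0^\infty\ln(1+n_k)\,\d k-\frac94\,\mu^4 .
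\end{equation}

Let $Q$ be the larger of $\sup|q|$ and $\frac12\int q^2\d\tau$. Inserting (\ref{arctan}) in (\ref{E1}) and (\ref{trace}) in (\ref{E2}), we obtain $E\geq\pi Q\mu^3-\frac94\mu^4$. The choice $\mu=\pi Q/3$ gives $E\geq\pi^4Q^4/108$. Thus, for each degree of freedom,
\begin{equation}
\label{master}
a^4\rho\;\geq\;\frac{\pi^2}{216}\,Q^4,\qquad
Q=\max\left\{\sup_\tau|q|,\ \frac12\int_{-\infty}^\infty q^2\,\d\tau\right\}.
\end{equation}
This is the central formula of the section. It holds for every admissible pump and involves the background alone.

\section{Application to quintessential inflation}
\label{qi}

Let $\tau_{\rm end}$ be a time at which $\cH$ takes its largest value $\ke$. For a smooth background $\ep=1$ there. We now bound $Q$ in terms of $\ke$ in the two sectors.

\subsection{Relic gravitational waves}

For tensors $Q\geq\sup\cH=\ke$. With two polarizations, Eq.~(\ref{master}) becomes
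\begin{equation}
\label{grav}
a^4\rho_{\rm g}\geq\frac{\pi^2}{108}\,\ke^4\simeq0.091\,\ke^4 ,
\end{equation}
which is the first inequality in (\ref{main}). Nothing has been assumed about the matter that drives the expansion.

For a sudden change from de Sitter space to kination, the long waves have $n_k\simeq\ke^3/\pi k^3$ \cite{Chun}. Cutting this spectrum off at $\ke$ gives $a^4\rho_{\rm g}=\ke^4/\pi^3$. That is smaller than the least possible value by the factor $\pi^5/108\simeq2.8$. The numerical coefficients $0.03$--$0.19$ per degree of freedom in Ref.~\cite{Chun} are of the same size as $\pi^2/216\simeq0.046$. They need not exceed it, because that work removes the modes below the inflationary Hubble scale.

\ref{optimal} shows that the constant in (\ref{grav}) cannot be increased. A simple expanding history already comes close to it. For $\cH=A\,{\rm sech}\,\tau$ one has $|\beta_k|=\sinh(\pi A)/\cosh(\pi k)$, which is the solution of Ref.~\cite{SY} at imaginary amplitude. Taking $A=2/\pi$ gives
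\begin{equation}
a^4\rho_{\rm g}=\frac{9\,\zeta(3)\sinh^22}{128\,\pi^2}\,\ke^4\simeq0.113\,\ke^4 .
\end{equation}

\subsection{Inflaton quanta}
\label{inflaton}

Let the expansion be driven by one canonical field with a smooth potential $V\geq0$ and with $\dot\phi\neq0$, so that $0<\ep\leq3$. We assume that both pumps (\ref{pumps}) are admissible. A positive field-dependent coefficient of the kinetic term, as in Ref.~\cite{HMSS} or in $\alpha$-attractors, is removed by redefining the field.

The scalar pump is
\begin{equation}
q_{\rm S}=\cH\,(1+p),\qquad p=\frac{\ep'}{2\ep\cH}.
\end{equation}
A quick exit from inflation makes $p$ large, while a slow exit keeps $\cH$ near its maximum for a long time. Either way $\int q_{\rm S}^2\,\d\tau$ cannot be small. To quantify this we complete a square, in the manner of Bogomol'nyi \cite{Bog}. For any function $W(\ep)$, with $W_\ep=\d W/\d\ep$, we have $(\cH W)'=\cH^2[(1-\ep)W+2p\,\ep W_\ep]$. Hence
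\begin{eqnarray}
q_{\rm S}^2-(\cH W)'&=&\cH^2\left[(1+p-\ep W_\ep)^2+D\right],\nn\\
D&=&2\ep W_\ep-(\ep W_\ep)^2-(1-\ep)W .
\label{square}
\end{eqnarray}
Any $W$ with $D\geq0$ thus gives $q_{\rm S}^2\geq(\cH W)'$.

Before $\tau_{\rm end}$ we choose
\begin{equation}
W=\ep+2\sqrt\ep,\qquad W(1)=3 .
\end{equation}
With $u=\sqrt\ep$, we find $D=2(u^2+u)-(u^2+u)^2-(1-u^2)(u^2+2u)=0$. Integrating from any $\tau_1<\tau_{\rm end}$ gives
\begin{equation}
\label{past}
\int_{\tau_1}^{\tau_{\rm end}}q_{\rm S}^2\,\d\tau\geq3\ke-\left[\cH\,(\ep+2\sqrt\ep)\right]_{\tau_1}.
\end{equation}

After $\tau_{\rm end}$ we choose
\begin{equation}
W=-\frac{2(6-\ep)}{4\ep+1}\quad(\ep\geq1),\qquad W=-2\quad(\ep\leq1).
\end{equation}
This function is continuous and $W\geq-2$. Its second branch allows for a temporary return to inflation, and there $D=2(1-\ep)\geq0$. On the first branch $W_\ep=50/(4\ep+1)^2$, and
\begin{eqnarray}
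D&=&\frac{2(\ep-1)}{(4\ep+1)^4}\left[50\ep\,(16\ep-1)-(6-\ep)(4\ep+1)^3\right]\nn\\
&=&\frac{2(\ep-1)}{(4\ep+1)^4}\left[(8\ep^2-21\ep+3)^2+35\ep^2+5\ep-15\right]\geq0 .
\end{eqnarray}
The corner of $W$ causes no difficulty. The product $\cH W$ is locally Lipschitz, and its derivative vanishes almost everywhere on the set where $\ep=1$. Integrating up to any $\tau_2>\tau_{\rm end}$ gives
\begin{equation}
\label{future}
\int_{\tau_{\rm end}}^{\tau_2}q_{\rm S}^2\,\d\tau\geq2\ke-2\cH(\tau_2).
\end{equation}

Since $\cH\to0$ at both ends and $\ep$ is bounded, the sum of (\ref{past}) and (\ref{future}) yields
\begin{equation}
\label{five}
\int_{-\infty}^\infty\left(\frac{z'}{z}\right)^2\d\tau\geq5\,\ke .
\end{equation}
Thus $Q\geq\frac52\ke$ for scalars, and Eq.~(\ref{master}) gives
\begin{equation}
\label{scal}
a^4\rho_{\delta\phi}\geq\frac{625\,\pi^2}{3456}\,\ke^4\simeq1.78\,\ke^4 .
\end{equation}
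Adding (\ref{grav}) gives $(625+32)\pi^2/3456=73\pi^2/384$ and completes the proof of (\ref{main}).

A steep exit strengthens the bound. Let $\lambda_{\rm end}$ be the value of $\Mpl|V_{,\phi}|/V$ at $\tau_{\rm end}$. The field equation gives $q_{\rm S}(\tau_{\rm end})=(\sqrt2\,\lambda_{\rm end}-1)\ke$, and this may replace $\frac52\ke$ whenever it is larger.

For comparison, a flat curvature spectrum $\mathcal P_{\mathcal R}$ cut off at $\ke$ gives $a^4\rho_{\delta\phi}=(12/\pi)\,\mathcal P_{\mathcal R}\,(\Mpl/\He)^2\ke^4$ \cite{Eroncel}. If one inserts the slow-roll amplitude at $\ep=1$, the coefficient of $\ke^4$ is $3/(2\pi^3)\simeq0.048$. The floor (\ref{scal}) is about 37 times higher.

\subsection{Confronting observations}

\subsubsection{From the kinetic phase to the hot era}

We assume that the field dominates and evolves freely until the relevant modes are far inside the horizon. We also assume that its quanta then remain relativistic and are not converted into ordinary matter. This is the usual situation, since the field has to be light enough to act as dark energy. The graviton bound needs neither assumption.

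Only modes well inside the horizon count as radiation, so we must check that (\ref{main}) does not rely on very long waves. Eqs.~(\ref{E1}) and (\ref{E2}) remain true if the spectrum is set to zero below some $k_1<\ke$. The discarded modes contribute at most $\pi k_1/2$ to (\ref{arctan}). For scalars we use (\ref{local}), with $I$ running from the first to the last time at which $\cH=k_1$. At the first of these times $\ep\leq1$, so (\ref{past}) and (\ref{future}) give $\int_Iq_{\rm S}^2\,\d\tau\geq5(\ke-k_1)$. The modes $k>k_1$ alone therefore obey (\ref{master}) with $Q$ replaced by
\begin{equation}
Q_{\rm T}=\ke-k_1,\qquad
Q_{\rm S}=\frac52(\ke-k_1)-\frac{2k_1}{\pi}\left(\ln4+\int_I|q_{\rm S}|\,\d\tau\right),
\end{equation}
provided the latter is positive.

The last integral is the total variation of $\ln z$ over $I$. For $k_1=10^{-5}\ke$, even a variation of 100 changes (\ref{main}) by only about one part in a thousand. We neglect this correction below.

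\subsubsection{Reheating}

Suppose that subdominant radiation is created near the end of inflation, and let $\rho_{\rm r,end}$ be its density scaled back to $a_{\rm end}$ as $a^{-4}$. For the standard model plasma with no later entropy production, $\dN\simeq2.89\,\rho_{\rm dark}/\rho_{\rm r}$, with the ratio taken above the electroweak scale \cite{Eroncel}. Eq.~(\ref{main}) then gives
\begin{equation}
\label{new}
\rho_{\rm r,end}\geq\frac{5.4}{\dN}\,\He^4,\qquad
\left(\frac{\rho_{\rm r}}{\rho_\phi}\right)_{\rm end}\geq\frac{1.8}{\dN}\,\frac{\He^2}{\Mpl^2}.
\end{equation}
The present limit is $\dN<0.107$ at 95\% confidence \cite{GH}, so $\rho_{\rm r,end}>50\,\He^4$.

The assumption of a long field-dominated phase is consistent with this use of the bound. Since $a^2\cH$ does not decrease when $\ep\leq3$, radiation catches up with the field only when $\cH/\ke\leq2(\rho_{\rm r}/\rho_\phi)_{\rm end}$. The limit on $r$ gives $\He<2\times10^{-5}\Mpl$. A model with $\rho_{\rm r,end}\leq50\He^4$ therefore stays field dominated until $\cH\lesssim10^{-8}\ke$, far below $k_1$.

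Eq.~(\ref{new}) replaces the estimate (\ref{old}). The latter amounts to $a^4\rho_{\rm g}=(8/\pi^2)(H_{\rm in}/\He)^2\ke^4$. In the de Sitter setting where it was derived, this is $0.81\,\ke^4$, less than half of our total. For $H_{\rm in}\gg\He$ it gives a larger number, but only by assigning the amplitude of the first modes to the last ones.

For instant preheating \cite{FKL} with coupling $g$, Ref.~\cite{HMSS} estimates $(\rho_\phi/\rho_{\rm r})_{\rm end}\simeq(2\pi)^3/g^2$. To the accuracy of that estimate, Eq.~(\ref{new}) requires $g\gtrsim65\,\He/\Mpl$.

\subsubsection{Number of e-foldings}

Dark radiation today has density $\frac78(\frac4{11})^{4/3}\dN\,\pi^2T_0^4/15$, with $T_0=2.7255\,$K. Eq.~(\ref{main}) therefore limits $\ke$ directly:
\begin{equation}
\label{kbound}
\dN\geq C\left(\frac{\ke}{a_0T_0}\right)^4,\qquad
C\simeq\left\{\begin{array}{ll}0.61&\mbox{(gravitons alone)},\\12.6&\mbox{(with inflaton quanta)}.\end{array}\right.
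\end{equation}
The scale of inflation, the reheating temperature and any later entropy release have dropped out. For $k_*/a_0=0.05\,{\rm Mpc}^{-1}$ we have $\ln(a_0T_0/k_*)=61.86$. With $f_{\rm end}=\ke/2\pi a_0$, the limit $\dN<0.107$ gives
\begin{eqnarray}
\ln(\ke/k_*)<61.5,\quad f_{\rm end}<37\,{\rm GHz}&&\quad\mbox{(any history)},\\
\ln(\ke/k_*)<60.7,\quad f_{\rm end}<18\,{\rm GHz}&&\quad\mbox{(quintessential inflation)}.
\end{eqnarray}
Earlier limits on the number of e-foldings restrict the post-inflationary equation of state \cite{DH,LL}. Giovannini \cite{Gmax} has used the dark radiation limit to estimate a maximal graviton frequency. Eq.~(\ref{kbound}) gives such a limit a proven coefficient.

The number of e-foldings after the pivot scale leaves the horizon is $\mathcal N=\ln(\ke/k_*)+\ln(H_*/\He)$. A quintessential model with $H_*\leq10\He$ thus has $\mathcal N<63$. If its spectral index is $n_{\rm s}\simeq1-2/\mathcal N$, then $n_{\rm s}\lesssim0.968$, to be compared with the measured $0.974\pm0.003$ \cite{ACT}. Jing, Alestas and Kuroyanagi \cite{Jing} found this tension numerically for one family of $\alpha$-attractors, counting gravitons only. Under the assumptions above, it cannot be removed by reshaping the exit from inflation or changing the source of the radiation.

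\subsubsection{Height of the blue spectrum}

We finally combine (\ref{kbound}) with the standard approximation for modes that leave the horizon during slow roll, when $H=H_k$, and return during kination. Such a mode has $|v/a|$ frozen at $H_k/\sqrt{2k^3}$ in canonical normalization and then evolves as $J_0(k\tau)$. This gives
\begin{equation}
n_k\simeq\Lambda\,\frac{H_k^2}{\He^2}\,\frac{\ke^3}{\pi k^3},\qquad
\Lambda=\frac{(a^3H)_{\rm kin}}{(a^3H)_{\rm end}} .
\end{equation}
With the photon density $\Omega_\gamma h^2=2.47\times10^{-5}$ we obtain
\begin{equation}
h^2\Omega_{\rm GW}(f)\lesssim6\times10^{-17}\,\Lambda\,\frac{H_k^2}{\He^2}\,\frac{f}{100\,{\rm Hz}} .
\end{equation}
A signal of order $10^{-9}$ in the LIGO band would need $\Lambda H_k^2/\He^2\gtrsim10^7$, whereas $\Lambda$ is of order unity when kination sets in promptly. This agrees with the conclusion of Ref.~\cite{FT2} that LIGO will not see this background.

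\section{Summary and outlook}

We have replaced the estimate behind the nucleosynthesis constraint on quintessential inflation by an inequality. In section~\ref{tools} we showed that the peak of the pump and the integral of its square each force a minimum energy in created quanta, Eq.~(\ref{master}). In section~\ref{qi} the first gave the optimal graviton bound (\ref{grav}). The second, together with the background inequality (\ref{five}), gave a bound on inflaton quanta nearly twenty times larger. The limits (\ref{new}) and (\ref{kbound}) follow without a choice of potential.

These are floors. A given model may produce more, and a direct computation will then constrain it more tightly. We have proved optimality only for the graviton constant, and only when no energy condition is imposed. We do not know the best graviton constant under $0\leq\ep\leq3$, and we do not claim that the scalar constant is optimal.

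The hypotheses also show what a model must do to avoid the scalar bound. It could let the inflaton quanta transfer their energy to the plasma, or involve further fields or strong dissipation at the end of inflation. The graviton bound would still apply in those cases.

\appendix

\section{Pumps with long tails}
\label{limit}

Let $q$ be admissible. Choose a smooth, compactly supported $\chi$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and set $q_j(\tau)=\chi(\tau/j)\,q(\tau)$. Then $U_j=q_j'+q_j^2$ tends to $U$ in $L^1$. Indeed, the term containing $\chi'$ has $L^1$ norm at most $j^{-1/2}\|\chi'\|_2\|q\|_2$, and the other terms converge by domination.

For $k>0$ write $v=A\e^{-ik\tau}+B\e^{ik\tau}$ and $v'=-ikA\e^{-ik\tau}+ikB\e^{ik\tau}$. Eq.~(\ref{mode}) becomes
\begin{equation}
A'=\frac{iU}{2k}\left(A+B\e^{2ik\tau}\right),\qquad
B'=-\frac{iU}{2k}\left(A\e^{-2ik\tau}+B\right).
\end{equation}
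The coefficients are integrable. By Gronwall's inequality the limits $\alpha_k$ and $\beta_k$ exist and depend continuously on $U\in L^1$, so $\beta_k^{(j)}\to\beta_k$. Moreover $|A|^2-|B|^2=1$ and $|B|'\leq|U||A|/2k$. This gives the known upper bound $|\beta_k|\leq\sinh(\|U\|_1/2k)$ \cite{Visser}, and hence
\begin{equation}
\label{dom}
\ln\left(1+n_k^{(j)}\right)\leq\frac{\sup_j\|U_j\|_1^2}{4k^2}.
\end{equation}

Consider first (\ref{arctan}). For $j>|\tau_0|+1$, all $q_j$ agree with $q$ within unit distance of $\tau_0$, and $|q_j|\leq\sup|q|$. Eq.~(\ref{volterra}) and its time reverse then give $|\kappa F_j(i\kappa)-q(\tau_0)|\leq\delta(\kappa)$, where $\delta(\kappa)\to0$ and $\delta$ does not depend on $j$. At fixed $\kappa$ we may let $j\to\infty$ on the right of (\ref{prepeak}), because the arctangent is bounded. Letting $\kappa\to\infty$ afterwards proves (\ref{arctan}) for $q$.

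Next, (\ref{dom}) allows us to let $j\to\infty$ in (\ref{local}), which therefore holds for $q$. Sending $k_1\to0$ and then enlarging $I$ shows that the left side of (\ref{trace}) is at least the right side. Fatou's lemma gives the opposite inequality.

\section{Optimality of the graviton constant}
\label{optimal}

We use the inverse scattering theorem for the defocusing Zakharov--Shabat system \cite{BC,DZ}. Allow $q$ to be complex, with $\bar q$ in the second of Eqs.~(\ref{zs}). The theorem states that $q\mapsto\beta/\alpha$ maps the Schwartz functions bijectively onto the Schwartz functions of modulus less than one. Here $\alpha$ is fixed by $|\alpha|^2=1+|\beta|^2$, being analytic and free of zeros in the upper half plane and tending to one at infinity. Equivalently, $q\mapsto\beta$ is a bijection of the Schwartz space.

The substitution $q\to\bar q$ sends $\beta_k$ to $\bar\beta_{-k}$. The substitution $q(\tau)\to\bar q(-\tau)$ transposes the transfer matrix and sends $\beta_k$ to $\bar\beta_k$. By uniqueness, a real and even $\beta$ comes from a real and even $q$.

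The arguments of subsections~\ref{first} and~\ref{peak} apply to such a pump, with the solutions normalized at $\tau\to\mp\infty$. At $\tau_0=0$, evenness gives $s_+=s_-$ and $g_+=f_-$. Eq.~(\ref{glue}) then reads
\begin{equation}
\beta_k=\frac{2\,{\rm Re}\,s_-}{1-|s_-|^2}=\tan2x_-=\tan X ,
\end{equation}
and (\ref{poisson}) gives the equality
\begin{equation}
q(0)=\frac2\pi\int_0^\infty\arctan\beta_k\,\d k .
\end{equation}
If $\beta\geq0$, comparison with (\ref{arctan}) shows that $q(0)=\sup|q|$.

Now choose even, non-negative, smooth functions $\beta^{(j)}$ of compact support that increase to $b_\mu(|k|)$, the root of (\ref{cubic}), for every $k\neq0$. Each defines a pump $q^{(j)}$ and a scale factor $a=\exp\int q^{(j)}\d\tau$. By (\ref{moments}) and monotone convergence,
\begin{equation}
\ke\to\frac{3\mu}{\pi},\qquad a^4\rho_{\rm g}=\frac{E}{\pi^2}\to\frac{3\mu^4}{4\pi^2},
\qquad\frac{a^4\rho_{\rm g}}{\ke^4}\to\frac{\pi^2}{108}.
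\end{equation}
No larger constant is therefore possible in (\ref{grav}).

\end{document}
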